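\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Weak solutions of fractional conservation laws]{Sharp conditions for the uniqueness of weak solutions of fractional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 35R11, 35L65; secondary 35A02, 35D30}
\keywords{Fractional conservation law, L\'evy operator, weak solution, kinetic solution, critical diffusion, Krylov estimate, convex integration}

\begin{document}

\begin{abstract}
We determine which symmetric pure jump L\'evy diffusions make the entropy condition superfluous for scalar conservation laws. In any dimension, bounded integrable weak solutions are unique for all locally Lipschitz fluxes and all nondegenerate diffusion functions if and only if the L\'evy symbol is superlinear. For a linear diffusion in dimension one, the threshold is different: whatever the nonaffine flux, uniqueness holds if and only if the symbol grows at least linearly. Uniqueness thus fails for some diffusions which are known to prevent shocks. For the half Laplacian, it fails in dimension two with an explicit Lipschitz flux, and in dimension one with an almost linear diffusion function. The proofs rest on an $L\log L$ estimate for bounded drifts and on convex integration inside a saddle-shaped set of states.
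\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask when an entropy condition is needed to single out the solution of
\begin{equation}\label{cp}
\begin{cases}
\partial_t u+\nabla\cdot F(u)+g[A(u)]=0, & (t,x)\in\R^+\times\R^d,\\
u(0,x)=u_0(x), & x\in\R^d,
\end{cases}
\end{equation}
where $g$ is the L\'evy operator
\begin{equation}\label{def-g}
g[\varphi](x):=-\frac12\int_{\R^d}\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)\,\mu(dz).
\end{equation}
Our standing assumptions are those of Alibaud, Andreianov and Ou\'edraogo \cite{AAO}, with a harmless normalization at zero:
\begin{align}
& F\in W^{1,\infty}_{\rm loc}(\R,\R^d),\quad F(0)=0,\label{hF}\\
& A\in W^{1,\infty}_{\rm loc}(\R)\text{ is nondecreasing},\quad A(0)=0,\label{hA}\\
& \mu\geq0\text{ is even},\quad \mu(\{0\})=0,\quad \textstyle\int(|z|^2\wedge1)\,\mu(dz)<\infty.\label{hmu}
\end{align}
The measure $\mu$ need not have a density or any scaling property. Our answers are expressed through the symbol of $g$,
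$$
\psi(k):=\int_{\R^d}(1-\cos(k\cdot z))\,\mu(dz),
$$
which is $|k|^\alpha$ for the fractional Laplacian $(-\triangle)^{\alpha/2}$.

\subsubsection*{State-of-the-art}

Entropy solutions were defined by Alibaud \cite{Ali07} for the fractional Laplacian and by Cifani and Jakobsen \cite{CJ11} for \eqref{cp}. The kinetic formulation of \cite{AAO} extends this theory to $L^1$ data. These notions give well-posedness for every $\mu$, but they do not tell whether there are other distributional solutions.

When $F=0$ there are none, by the work of del Teso, Endal and Jakobsen \cite{DEJ17}. With convection, the model case is
$$
\partial_tu+\nabla\cdot F(u)+(-\triangle)^{\alpha/2}u=0,
$$
whose study was started in \cite{BFW98}. If $\alpha>1$, weak solutions are unique \cite{DGV03}. If $\alpha<1$, shocks may form \cite{ADV07,KNS08}, and Alibaud and Andreianov \cite{AA10} disproved uniqueness for the Burgers flux by constructing a stationary shock with the wrong sign. If $\alpha=1$ and $F$ is smooth, there are global regular solutions \cite{KNS08,CC10,Sil11}. The uniqueness statements that we know of in this case concern regular or entropy solutions. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV14} went slightly below the order one. For a class of monotone kernels, they proved that all smooth periodic data of the Burgers equation give global smooth solutions exactly when $\int_{|z|<1}|z|\,\mu(dz)=\infty$.

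This picture suggests that the entropy condition is needed exactly when shocks can form. We will see that this is not so.

\subsubsection*{Main contribution}

We prove that weak solutions are unique for all $F$ and all nondegenerate $A$ if and only if $\psi(k)/|k|\to\infty$; see Theorem \ref{thm:main}. For $d=1$, $A(u)=u$ and any nonaffine $F$, the necessary and sufficient condition becomes $|k|\leq C(1+\psi(k))$; see Theorems \ref{thm:super} and \ref{thm:line}. The latter condition is no longer sufficient if $d\geq2$; see Theorem \ref{thm:plane}. In particular, for $g=(-\triangle)^{1/2}$ weak solutions are unique if $d=1$ and $A$ is linear, and neither restriction can be removed.

\subsubsection*{An entropy estimate for bounded drifts}

At the critical order we argue by duality, as Ole\u{\i}nik did \cite{Ole57}. Her one-sided Lipschitz bound is replaced by an $L\log L$ estimate for nonlocal Fokker--Planck equations with a bounded drift of any size. This is an estimate of Krylov type. For stable noises, including the critical one, Krylov estimates with large bounded drifts were recently obtained in a kinetic setting \cite{Kry26}. Our proof uses only a lower bound on $\psi$. It combines the nonlocal dissipation with classical identities for the Fisher information along the heat flow; cf.\ \cite{BE85}.

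\subsubsection*{Oscillations along ellipses}

Our counterexamples use convex integration, in the form developed by M\"uller and \v{S}ver\'ak \cite{MS03} and De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}; see \cite{Shv11,BSV19} for other nonlocal equations. An oscillation of $u$ with frequency $k$ must be balanced by an out-of-phase oscillation of the flux, of relative size $\psi(k)/|k|$. If this ratio can be made small, the states oscillate along segments as usual. At the critical order they run along ellipses, and the difficulty is to keep them in a bounded set.

We do so with a three-dimensional twisted spindle whose boundary is saddle-shaped except along a spiral ridge. The ridge is the graph of the nonlinearities. The third dimension is supplied either by a second component of $F$ or by a nonlinear $A$. The ellipses are bent by a second harmonic, like the analytic discs used in the study of Levi's condition in complex analysis \cite{Hor}.

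\subsubsection*{Outline of the paper}

Section \ref{sec:results} contains the statements and Section \ref{sec:prelim} some elementary lemmas, proved in the appendix. Uniqueness is treated in Section \ref{sec:uniq}. Section \ref{sec:ci} sets up the convex integration scheme, which is applied in Section \ref{sec:examples}.

\subsubsection*{Notation}

We write $\hat f$ for the unitary Fourier transform in $x$ and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. The restriction of $\mu$ to $\{|z|>1\}$ is the finite measure $\mu_1$. To each ball $B\subset\R^d$ we associate the weight
$$
W_B:=\mathbf 1_B+\mu_1*\mathbf 1_B\in L^1\cap L^\infty(\R^d).
$$
The letters $c,C$ denote positive constants which may change from line to line.

\section{Weak and kinetic solutions: Definitions and main results}\label{sec:results}

Assumptions \eqref{hF}--\eqref{hmu} are in force throughout.

\begin{defi}[Weak solutions]
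Let $u_0\in L^1\cap L^\infty(\R^d)$. We call $u\in L^\infty(\R^+;L^1(\R^d))\cap L^\infty(\R^+\times\R^d)$ a weak solution of \eqref{cp} if for all $\varphi\in\D(\R^{d+1})$,
$$
\int_0^\infty\!\!\int_{\R^d}\big(u\,\partial_t\varphi+F(u)\cdot\nabla\varphi-A(u)g[\varphi]\big)\,dx\,dt+\int_{\R^d}u_0\,\varphi(0,\cdot)\,dx=0.
$$
\end{defi}

From the entropy and kinetic theories we need only the following.

\begin{theo}[\cite{CJ11,AAO}]\label{thm:known}
For $u_0\in L^1\cap L^\infty(\R^d)$, Problem \eqref{cp} has a unique entropy solution, which is also its unique kinetic solution. It is a weak solution and belongs to $C([0,\infty);L^1(\R^d))$.
\end{theo}

The property under study is
\begin{equation}\tag{U}\label{U}
\text{for each $u_0\in L^1\cap L^\infty(\R^d)$, the kinetic solution is the only weak solution.}
\end{equation}
We say that $A$ is \emph{nondegenerate} if $A'$ has a positive essential infimum on each bounded interval.

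\begin{theo}[The threshold for nonlinear diffusions]\label{thm:main}
Let $d\geq1$. Property \eqref{U} holds for every $F$ and every nondegenerate $A$ if and only if
\begin{equation}\label{superlinear}
\lim_{|k|\to\infty}\frac{\psi(k)}{|k|}=\infty.
\end{equation}
If \eqref{superlinear} fails, then \eqref{U} fails for some $F$ with values in a line and some $A$ with $\|A'-1\|_{L^\infty(\R)}$ as small as we wish.
\end{theo}

For a given flux, only its nonlinear directions matter. They form the space
$$
V_F:=\operatorname{span}\{F(\xi)-\xi F(1):\xi\in\R\},
$$
whose orthogonal complement consists of the $k$ such that $k\cdot F$ is linear. The relevant condition is
\begin{equation}\label{sector}
\sup_{k\in\R^d}\frac{|e\cdot k|}{1+\psi(k)}<\infty\quad\text{for all }e\in V_F.
\end{equation}

\begin{theo}[Nonuniqueness below the order one]\label{thm:super}
If \eqref{sector} fails, then for any $A$, Problem \eqref{cp} with $u_0=0$ has infinitely many weak solutions in $C([0,\infty);L^1(\R^d))$.
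\end{theo}

\begin{theo}[The threshold for one nonlinear direction]\label{thm:line}
Let $A(u)=u$ and $\dim V_F\leq1$, the latter being automatic if $d=1$. Then \eqref{U} holds if and only if \eqref{sector} holds.
\end{theo}

Our last result shows that two nonlinear directions may destroy uniqueness, even if
\begin{equation}\label{orderone}
\sup_{k\in\R^d}\frac{|k|}{1+\psi(k)}<\infty.
\end{equation}
A unit vector $e$ is called \emph{critical} if there are $k_j$ such that $|k_j|\to\infty$, $k_j/|k_j|\to e$ and $\psi(k_j)/|k_j|$ is bounded. For $0<\xi<1$, set
\begin{equation}\label{def-Gamma}
R(\xi):=\xi(1-\xi),\quad L(\xi):=3\log\frac{\xi}{1-\xi},\quad \Gamma(\xi):=R(\xi)\big(\cos L(\xi),\sin L(\xi)\big),
\end{equation}
and extend $\Gamma$ by zero. Since $L'=3/R$, the curve $\Gamma$ is Lipschitz on $\R$.

\begin{theo}[Nonuniqueness at the order one]\label{thm:plane}
Let $A(u)=u$ and assume \eqref{orderone}. Assume that there are two linearly independent critical vectors, and identify their span isometrically with $\R^2$. Let $F=M\Gamma$ with $M$ large enough. Then for every nonzero $u_0\in L^1(\R^d)$ with $0\leq u_0\leq1$, Problem \eqref{cp} has infinitely many weak solutions in $C((0,\infty);L^1(\R^d))$. If $u_0$ is an indicator function, they belong to $C([0,\infty);L^1(\R^d))$.
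\end{theo}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:line} covers the critical Burgers equation. Theorem \ref{thm:plane} covers $(-\triangle)^{1/2}$ in every dimension $d\geq2$.
\item Let $d\geq2$, $A(u)=u$ and $\mu$ be rotation invariant. Then \eqref{U} holds for every $F$ if and only if \eqref{superlinear} holds. Indeed, if \eqref{superlinear} fails then all unit vectors are critical, and Theorem \ref{thm:super} or \ref{thm:plane} applies.
\item Let $d=1$ and $\mu(dz)=z^{-2}(\log(2/|z|))^{-1}dz$ near the origin. This is the model kernel for which smooth periodic solutions of the Burgers equation stay smooth \cite{DKSV14}. But $\psi(k)=o(|k|)$, so weak solutions are not unique.
\item The nonlinearities in our counterexamples at the order one are smooth except at two points, where they are only Lipschitz. We do not decide whether $C^1$ counterexamples exist. Nor do we treat general fluxes when $A(u)=u$, $d\geq2$, \eqref{orderone} holds and the critical vectors span exactly one line.
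\end{enumerate}
\end{remark}

\section{Preliminary lemmas}\label{sec:prelim}

The proofs of the lemmas in this section are in Appendix \ref{app}.

\subsection{Properties of the operator $g$}

The operator $g$ commutes with translations and is bounded from $W^{2,1}$ to $L^1$ and from $C^2_b$ to $C_b$. If $f,\tilde f$ are real and belong to $W^{n,1}$ for all $n$, then
\begin{equation}\label{bilinear}
\int\tilde f\,g[f]\,dx=\frac12\iint\big(f(x+z)-f(x)\big)\big(\tilde f(x+z)-\tilde f(x)\big)\,\mu(dz)\,dx;
\end{equation}
see \cite[Section 3]{AAO}. For $\tilde f=f$ this equals $\int\psi|\hat f|^2\,dk$. Note also that $\psi(2k)\leq4\psi(k)$.

\begin{lem}\label{lem:test}
Let $u$ be a weak solution. For almost every $T>0$ and all $\varphi\in C^1([0,T];C^2_b(\R^d))$,
\begin{equation}\label{weakT}
\int u(T)\varphi(T)\,dx-\int u_0\,\varphi(0)\,dx=\int_0^T\!\!\int\big(u\,\partial_t\varphi+F(u)\cdot\nabla\varphi-A(u)g[\varphi]\big)\,dx\,dt.
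\end{equation}
\end{lem}

\begin{lem}\label{lem:comm}
Let $a\in\D(\R^d)$ and let the ball $B$ contain all points at distance at most $1$ from its support. Then for all $k$,
$$
\big|g[ae^{ik\cdot x}]-\psi(k)ae^{ik\cdot x}\big|\leq C\|a\|_{C^2_b}\big(1+\sqrt{\psi(k)}\big)W_B,
$$
where $C$ depends only on $\mu$.
\end{lem}

\begin{lem}\label{lem:weight}
There is a positive function $\Omega$, belonging to $W^{n,1}(\R^d)$ for all $n$, such that $|\nabla\Omega|+|g[\Omega]|\leq C\Omega$, and $W_B\leq C_B\Omega$ for each ball $B$.
\end{lem}

\subsection{Two linear equations}

\begin{lem}\label{lem:fp}
Let $b\in C_b^\infty([0,T]\times\R^d)$ and $0\leq p_0\in\D(\R^d)$. The problem
\begin{equation}\label{fp}
\partial_tp+\partial_{x_1}(bp)+g[p]=0,\qquad p(0)=p_0,
\end{equation}
has a nonnegative solution, with constant mass, which belongs to $C^1([0,T];W^{n,1}(\R^d))$ for all $n$.
\end{lem}

\begin{lem}\label{lem:heat}
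Assume \eqref{orderone} and let $u_0\in L^1(\R^d)$ be nonzero with $0\leq u_0\leq1$. Then $v(t):=e^{-tg}u_0$ belongs to $C([0,\infty);L^1(\R^d))$ and is continuous on $(0,\infty)\times\R^d$. For each compact $I\subset(0,\infty)$ and each ball $B$, there is $c>0$ such that $v(1-v)\geq cW_B$ on $I\times\R^d$.
\end{lem}

\section{Uniqueness of weak solutions}\label{sec:uniq}

In this section $u$ and $\tilde u$ are two weak solutions with the same datum, and $v:=u-\tilde u$.

\subsection{Superlinear symbols}

This case follows from the resolvent method of Br\'ezis and Crandall \cite{BC79}; see also \cite{DEJ17}.

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Set $q:=F(u)-F(\tilde u)$ and $a:=A(u)-A(\tilde u)$. Then $|q|+|a|\leq C|v|$ and $av\geq cv^2$. Lemma \ref{lem:test} gives $\partial_t\hat v+ik\cdot\hat q+\psi\hat a=0$ with $\hat v(0)=0$. For $\lambda>0$, let
$$
N(t):=\int\frac{|\hat v(t,k)|^2}{\lambda+\psi(k)}\,dk,\qquad \eps_\lambda:=\sup_k\frac{|k|}{\lambda+\psi(k)}.
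$$
Multiply the equation by $\overline{\hat v}/(\lambda+\psi)$ and write $\frac{\psi}{\lambda+\psi}=1-\frac{\lambda}{\lambda+\psi}$. For almost every $T$, we get
$$
\frac12N(T)+c\int_0^T\|v\|_2^2\,dt\leq C\int_0^T\Big(\eps_\lambda\|v\|_2^2+\sqrt{\lambda N}\,\|v\|_2\Big)dt.
$$
By \eqref{superlinear}, $\eps_\lambda\to0$ as $\lambda\to\infty$. Fix $\lambda$ with $C\eps_\lambda\leq c/2$. The inequalities of Young and Gronwall then give $N=0$.
\end{proof}

\subsection{A formal argument at the critical order}

Let $A(u)=u$ and $\dim V_F\leq1$. Then $F(\xi)=\xi F(1)+f(\xi)e$ for a scalar function $f$ and a unit vector $e$. The change of variables $x\mapsto x-tF(1)$ removes the linear part. If $V_F=\{0\}$, then $\partial_t\hat v+\psi\hat v=0$ and $v=0$. Otherwise we rotate the axes so that $e$ is the first basis vector. Condition \eqref{sector} becomes
\begin{equation}\label{sector1}
|k_1|\leq C_0(1+\psi(k)),
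\end{equation}
and $v$ solves $\partial_tv+\partial_{x_1}(bv)+g[v]=0$, where $b$ is a bounded function such that $bv=f(u)-f(\tilde u)$.

If $\varphi$ solves the adjoint equation with a smooth approximation $b_\eps$ of $b$, then
\begin{equation}\label{duality}
\int v(T)\varphi(T)\,dx=\int_0^T\!\!\int v\,(b-b_\eps)\,\partial_{x_1}\varphi\,dx\,dt.
\end{equation}
The factor $v(b-b_\eps)$ is bounded and tends to zero in $L^1$. So it is enough to prevent $\partial_{x_1}\varphi$ from concentrating. This derivative solves an equation of the form \eqref{fp}, and it is nonnegative if $\varphi(T)$ is nondecreasing in $x_1$.

\subsection{The rigorous proof}

Here is the estimate which rules out concentration.

\begin{proposition}[Entropy estimate]\label{prop:krylov}
Assume \eqref{sector1}. The solution given by Lemma \ref{lem:fp} satisfies
$$
\int_0^T\!\!\int_{\R^d}(1+p)\log(1+p)\,dx\,dt\leq C,
$$
where $C$ depends only on $C_0$, $T$, $p_0$ and an upper bound for $|b|$.
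\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:line}]
Necessity is contained in Theorem \ref{thm:super}, proved in Section \ref{sec:examples}. Assume \eqref{sector1} and take $T$ such that \eqref{weakT} holds for $u$ and $\tilde u$. Let $b_\eps$ be mollifications of $b$, so that $|b_\eps|\leq\|b\|_{L^\infty}$ and $b_\eps\to b$ almost everywhere. Given $0\leq p_0\in\D(\R^d)$, let $p_\eps$ solve \eqref{fp} with the drift $-b_\eps(T-t,x)$, and set
$$
\varphi(t,x):=\int_{-\infty}^{x_1}p_\eps(T-t,y,x_2,\dots,x_d)\,dy.
$$
Taking this primitive is a bounded operation from $W^{d+2,1}$ to $C_b^2$ which commutes with $g$. Hence $\varphi\in C^1([0,T];C_b^2)$ and $\partial_t\varphi+b_\eps\partial_{x_1}\varphi-g[\varphi]=0$. Lemma \ref{lem:test} now gives \eqref{duality}.

Split the right-hand side of \eqref{duality} according to whether $\partial_{x_1}\varphi\leq\Lambda$ or not. By Proposition \ref{prop:krylov},
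$$
\Big|\int v(T)\varphi(T)\,dx\Big|\leq\Lambda\int_0^T\|v(b-b_\eps)\|_1\,dt+\frac{C}{\log(1+\Lambda)},
$$
with $C$ independent of $\eps$ and $\Lambda$. The function $\varphi(T)$ is the primitive of $p_0$ and does not depend on $\eps$. Letting $\eps\to0$ and then $\Lambda\to\infty$, we see that the left-hand side vanishes. Any $\phi\in\D(\R^d)$ is a difference of two such primitives, because $\partial_{x_1}\phi$ is a difference of two nonnegative test functions. Thus $v(T)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:krylov}]
Let $h_s$ be the one-dimensional heat kernel, $\partial_sh_s=h_s''$. Convolutions and primes refer to $x_1$, and $\langle\cdot\rangle$ is the integral over $(0,T)\times\R^d$. For $0\leq s\leq2$, set
$$
w:=1+h_s*p,\qquad q:=h_s*(bp),\qquad f:=\sqrt w-1,
$$
and
$$
\mathcal H(s):=\langle w\log w\rangle,\quad
\mathcal I(s):=\Big\langle\frac{w'^2}{w}\Big\rangle,\quad
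\mathcal J(s):=\Big\langle\frac{q^2}{w}\Big\rangle,\quad
\mathcal P(s):=\Big\langle\frac{qw'}{w}\Big\rangle.
$$
Lemma \ref{lem:fp} and the bound $w\geq1$ justify all the differentiations and integrations by parts below. We have to bound $\mathcal H(0)$.

\medskip
\noindent\textbf{Step 1:} \emph{Derivatives in $s$.} If $f_1$ and $f_2$ solve the heat equation in $(s,x_1)$, then
$$
(\partial_s-\partial_{x_1}^2)\frac{f_1f_2}{w}=-2w\Big(\frac{f_1}{w}\Big)'\Big(\frac{f_2}{w}\Big)'.
$$
Apply this with $f_1,f_2\in\{q,w'\}$ and use the Cauchy--Schwarz inequality. With a dot for $d/ds$, we get
\begin{equation}\label{heatflow}
\dot{\mathcal I}\leq0,\qquad\dot{\mathcal J}\leq0,\qquad|\dot{\mathcal P}|\leq\big(\dot{\mathcal I}\dot{\mathcal J}\big)^{1/2}.
\end{equation}
We also have $\dot{\mathcal H}=-\mathcal I$.

Since $|q|\leq C(w-1)$ and the mass of $p$ is constant, $\mathcal J(0)\leq C$ and $|\mathcal P(1)|\leq C\langle|h_1'*p|\rangle\leq C$. The marginal $\int p\,dx_1$ solves the equation without drift, so it is bounded by its initial supremum. Hence $w\leq C$ for $s=1$, and $\mathcal H(1)\leq C$. It remains to bound the finite quantity
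$$
X:=\int_0^1\mathcal I(s)\,ds=\mathcal H(0)-\mathcal H(1).
$$

\noindent\textbf{Step 2:} \emph{The nonlocal dissipation.} For fixed $s$ we have $\partial_tw+q'+g[w]=0$. Multiply by $\log w$ and integrate. Use \eqref{bilinear}, the inequality $(a_1-a_2)\log(a_1/a_2)\geq4(\sqrt{a_1}-\sqrt{a_2})^2$, and Jensen's inequality at $t=0$. This gives
$$
4\int_0^T\!\!\int\psi|\hat f|^2\,dk\,dt\leq\int(1+p_0)\log(1+p_0)\,dx+\mathcal P(s).
$$
Moreover $\|f\|_2^2\leq\|w-1\|_1=\|p_0\|_1$. By \eqref{sector1} and \eqref{heatflow}, for $s\leq1$,
\begin{equation}\label{dissip}
\mathcal N(s):=\int_0^T\!\!\int|k_1||\hat f|^2\,dk\,dt\leq C+C\int_s^1\big(\dot{\mathcal I}\dot{\mathcal J}\big)^{1/2}\,ds'.
\end{equation}

\noindent\textbf{Step 3:} \emph{The Fisher information at the next scale.} Fix $t$ and $s>0$, and write $w_s$ to display the parameter. Let $\rho:=\sqrt{w_s}$ and $a:=h_s*\rho$, so that $a^2\leq w_{2s}$. Since $\int h_s'=0$,
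$$
w_{2s}'(x)=\int h_s'(y)\big(\rho(x-ye)-a(x)\big)\big(\rho(x-ye)+a(x)\big)\,dy.
$$
Now $\int h_s(y)(\rho(x-ye)+a(x))^2\,dy\leq4w_{2s}(x)$. The Cauchy--Schwarz inequality and Plancherel's theorem therefore give
$$
\int\frac{w_{2s}'^2}{w_{2s}}\,dx\leq4\int\frac{h_s'(y)^2}{h_s(y)}\int\big|e^{-ik_1y}-e^{-sk_1^2}\big|^2|\hat f|^2\,dk\,dy,
$$
with $f=\rho-1$. The squared multiplier is at most $2(|y|+\sqrt s)|k_1|$. By scaling, $\int(h_s'^2/h_s)(|y|+\sqrt s)\,dy=Cs^{-1/2}$. Hence
\begin{equation}\label{fisher}
\mathcal I(2s)\leq Cs^{-1/2}\mathcal N(s).
\end{equation}

\noindent\textbf{Conclusion.} Integrate \eqref{fisher} over $(0,1)$, insert \eqref{dissip} and use Fubini's theorem:
$$
X\leq C+C\int_0^1\big(s\,\dot{\mathcal I}\dot{\mathcal J}\big)^{1/2}ds\leq C+C\Big(\int_0^1-\dot{\mathcal J}\,ds\Big)^{1/2}\Big(\int_0^1-s\,\dot{\mathcal I}\,ds\Big)^{1/2}.
$$
The first integral on the right is at most $\mathcal J(0)\leq C$. The second equals $X-\mathcal I(1)\leq X$. So $X\leq C+C\sqrt X$, which bounds $X$.
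\end{proof}

\section{Convex integration with a L\'evy operator}\label{sec:ci}

\subsection{Waves and subsolutions}

We write states as $Z=(Z^u,Z^F,Z^A)\in\R\times\R^d\times\R$. The equation in \eqref{cp} is the linear equation
\begin{equation}\label{linear}
\partial_tZ^u+\nabla\cdot Z^F+g[Z^A]=0
\end{equation}
together with the constraint $Z\in\mathcal C:=\{(\xi,F(\xi),A(\xi)):\xi\in\R\}$. Fix a linear subspace $E$ of states, with complexification $E_\C$. To $\zeta\in E_\C$ we associate an operator and its symbol,
$$
D_\zeta:=\zeta^u\partial_t+\zeta^F\cdot\nabla+\zeta^Ag,\qquad
\sigma_\zeta(\tau,k):=i\tau\zeta^u+ik\cdot\zeta^F+\psi(k)\zeta^A.
$$
These operators commute. So for all $\zeta,\eta\in E_\C$ and every smooth scalar $f$ whose derivatives are integrable in $x$,
\begin{equation}\label{potential}
\zeta\,D_\eta f-\eta\,D_\zeta f\quad\text{solves \eqref{linear}.}
\end{equation}

\begin{defi}[Waves]\label{def:wave}
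A wave is a pair $(\zeta_1,\zeta_2)\in E_\C^2$, with $\zeta_1^u=1$ and $\zeta_2^u=0$, having the following property. There are $\eta\in E$ with $\eta^u=0$ and $(\tau_j,k_j)\in\R\times\R^d$ such that $\lambda_j:=|\eta^F\cdot k_j|\to\infty$ and
$$
\psi(k_j)=O(\lambda_j),\qquad\sigma_{\zeta_l}(l\tau_j,lk_j)=o(\lambda_j)\quad\text{for }l=1,2.
$$
Its \emph{disc} is the map $\Delta(s):=\re(s\zeta_1+s^2\zeta_2)$, $s\in\C$. Its \emph{phases} are $\theta_j:=\tau_jt+k_j\cdot x$.
\end{defi}

Fix now $T>0$, a bounded open subset $U$ of $E$, and a compact set $K\subset\partial U\cap\mathcal C$.

\begin{defi}[Subsolutions]
A subsolution is a map $Z\in C([0,T];L^1(\R^d;E))$ which is continuous and solves \eqref{linear} in the sense of distributions on $(0,T)\times\R^d$, and has the following property. For each compact $I\subset(0,T)$ and each ball $B$, there is $c>0$ such that
\begin{equation}\label{slack}
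\dist(Z,E\setminus U)\geq c\,W_B\quad\text{on }I\times\R^d.
\end{equation}
\end{defi}

Condition \eqref{slack} implies $Z\in U$, and it leaves room for the tails created by $g$. Consider the following hypotheses.
\begin{enumerate}
\item[(H1)] There is a linear form $\ell$ such that $|P|\leq\ell(P)$ for all $P\in U$.
\item[(H2)] For each $P_0\in\overline U\setminus K$ there is $r>0$ with the following property: every $P\in U$ with $|P-P_0|<r$ admits a wave such that $P+\Delta(s)\in U$ for all $|s|\leq r$.
\item[(H3)] There are a linear form $\ell'$ and $\kappa\geq0$ such that $(P^u)^2=\ell'(P)-\kappa|P^F|$ for all $P\in K$.
\end{enumerate}

\begin{proposition}\label{prop:ci}
Assume {\rm(H1)--(H2)} and let $Z_0$ be a subsolution. Then \eqref{cp} with $u_0=Z_0^u(0)$ has infinitely many weak solutions. If {\rm(H3)} also holds, they belong to $C((0,\infty);L^1(\R^d))$. If in addition $Z_0(0)\in K$ almost everywhere, they belong to $C([0,\infty);L^1(\R^d))$.
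\end{proposition}

\subsection{Proof of Proposition \ref{prop:ci}}

For $P\in U$, let $\beta_0(P)$ be the supremum of the $r\leq1$ such that $P+\Delta(\{|s|\leq r\})\subset U$ for some wave. For $P\in E$, set
$$
\beta(P):=\frac12\inf_{P'\in U}\big(\beta_0(P')+|P-P'|\big).
$$
This function is Lipschitz. By (H2), $\beta>0$ on $\overline U\setminus K$ and $\beta<\beta_0$ on $U$. One step of the scheme reads as follows.

\begin{lem}\label{lem:step}
Let $Z$ be a subsolution, $I\subset(0,T)$ a compact interval, $B$ a ball, $\mathcal F$ a finite subset of $\D(\R^d)$, and $\eps>0$. There is a subsolution $Z'$ with $Z'(0)=Z(0)$ such that
\begin{align}
\|\rho*(Z'-Z)(t)\|_1&\leq\eps&&\text{for }t\in[0,T],\ \rho\in\mathcal F,\label{small}\\
\|(Z'-Z)(t)\|_1&\geq2^{-d-2}\int_B\beta(Z(t,x))\,dx-\eps&&\text{for }t\in I.\label{gain}
\end{align}
\end{lem}

We postpone its proof and run the iteration. Strong convergence comes from controlled mollifications, as in \cite{MS03}.

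\begin{proof}[Proof of Proposition \ref{prop:ci}]
Let $\rho_\delta\in\D(\R^d)$ be standard mollifiers, let $I_n$ and $B_n$ increase to $(0,T)$ and $\R^d$, and let $\eps>0$. Given $Z_n$, choose $\delta_n\leq2^{-n}\eps$ such that
$$
\sup_t\|\rho_{\delta_n}*Z_n(t)-Z_n(t)\|_1\leq2^{-n}\eps.
$$
Then obtain $Z_{n+1}$ from Lemma \ref{lem:step}, applied with $I_n$, $B_n$, $\{\rho_{\delta_0},\dots,\rho_{\delta_n}\}$ and $2^{-n}\eps$.

The $Z_n$ are uniformly bounded, and $\rho_{\delta_m}*Z_n$ converges in $C([0,T];L^1)$ for each $m$. Hence for every $t$, $Z_n(t)$ converges weakly-$\star$ in $L^\infty$ to some $Z(t)$, which depends weakly-$\star$ continuously on $t$. Moreover,
\begin{equation}\label{control}
\|\rho_{\delta_n}*Z(t)-Z_n(t)\|_1\leq3\cdot2^{-n}\eps.
\end{equation}
The convex constraint $|Z|\leq\ell(Z)$ passes to the limit, and $\rho_{\delta_0}*\ell(Z)\in C([0,T];L^1)$. So the family $\{Z(t)\}$ is bounded and tight in $L^1$. Then $\rho_{\delta_n}*Z(t)\to Z(t)$ in $L^1$, and \eqref{control} shows that $Z_n(t)\to Z(t)$ in $L^1$ for every $t$.

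Letting $n\to\infty$ in \eqref{gain}, we find that $\beta(Z(t))=0$ almost everywhere, for every $t\in(0,T)$. Thus $Z(t)\in K\subset\mathcal C$. Passing to the limit in \eqref{linear}, we see that $u:=Z^u$ satisfies \eqref{weakT} at every time in $(0,T)$. We keep $u$ on $[0,T/2]$ and continue it by the kinetic solution with datum $u(T/2)$. By Theorem \ref{thm:known}, this is a weak solution of \eqref{cp}.

By \eqref{control} with $n=0$, the maps $Z$ tend to $Z_0$ in the sense of distributions as $\eps\to0$. They take values in $K$, whereas $Z_0$ takes values in $U$. So infinitely many of them are distinct on $(0,T/2)$. Since $u$ determines $Z$, we get infinitely many solutions.

Assume now (H3). On the set of times at which $Z(t)\in K$ almost everywhere,
$$
\|u(t)\|_2^2=\int\ell'(Z(t))\,dx-\kappa\|Z^F(t)\|_1.
$$
By weak continuity and tightness, the right-hand side is upper semicontinuous. Hence $u$ is continuous on this set with values in $L^2$, and by tightness with values in $L^1$.
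\end{proof}

To prove Lemma \ref{lem:step}, we first localize a wave.

\begin{lem}\label{lem:local}
Consider a wave and a real $a\in\D((0,T)\times\R^d)$. There are a ball $B$, numbers $\eps_j\to0$ and smooth solutions $Y_j\in C([0,T];L^1(\R^d;E))$ of \eqref{linear} such that
$$
|Y_j-\Delta(ae^{i\theta_j})|\leq\eps_jW_B.
$$
They vanish for $t$ outside the time projection of the support of $a$.
\end{lem}

\begin{proof}
Let $f_l:=a^le^{il\theta_j}$ and
$$
Y_j:=\re\sum_{l=1}^2\frac{\zeta_l\,D_\eta f_l-\eta\,D_{\zeta_l}f_l}{\sigma_\eta(l\tau_j,lk_j)}.
$$
This solves \eqref{linear} by \eqref{potential}. The denominators have modulus at least $\lambda_j$, as their imaginary parts show. By Lemma \ref{lem:comm}, for each fixed $\zeta$,
$$
D_\zeta f_l=\sigma_\zeta(l\tau_j,lk_j)f_l+O\big(\sqrt{\lambda_j}\big)W_B.
$$
The claim follows from Definition \ref{def:wave}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
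We use a staggered grid, as in \cite{DS10}. For $h>0$, consider the disjoint cubes
$$
Q=h\big((0,1)^{1+d}+(m+n_1/2,n)\big),\qquad m\in\mathbb Z,\ n\in\mathbb Z^d,
$$
and keep those which meet $I\times B$. For small $h$ they lie in a fixed compact set $N\subset(0,T)\times\R^d$.

Each point of the compact set $Z(N)\subset U$ has a neighborhood on which one wave and one radius $r$ satisfy $r>\beta(P)$ and $P+\Delta(\{|s|\leq r\})\subset U$. By Lebesgue's covering lemma, if $h$ is small, each $Q$ has a wave and a radius $r_Q$ such that
\begin{equation}\label{fit}
r_Q\geq\beta(Z)\quad\text{and}\quad Z+\Delta_Q(s)\in U\qquad\text{on }\overline Q,\text{ for }|s|\leq r_Q.
\end{equation}
Choose $a_Q\in\D(Q)$ with $0\leq a_Q\leq r_Q$, equal to $r_Q$ on the concentric cube of side $h/2$.

Let $t\in I$. For one of the two parities of $n_1$, the time $t$ lies in the middle half of a cube above each $n$ of that parity. Let $S$ be the corresponding union of alternate slabs in $\R^d$. Then
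$$
\sum_Q\int a_Q(t,x)\,dx\geq2^{-d}\int_{B\cap S}\beta(Z(t,x))\,dx\geq2^{-d-1}\int_B\beta(Z(t,x))\,dx-\eps.
$$
By uniform continuity, the last inequality holds for all $t\in I$ if $h$ is small. We fix such an $h$.

Let $Z'_j:=Z+\sum_QY_{Q,j}$, with $Y_{Q,j}$ given by Lemma \ref{lem:local}, and let $Z_j^0:=Z+\sum_Q\Delta_Q(a_Qe^{i\theta_{Q,j}})$. By \eqref{fit}, the values of $Z_j^0$ on the cubes lie in a compact subset of $U$ independent of $j$. Elsewhere $Z_j^0=Z$. So $Z_j^0$ satisfies all the inequalities \eqref{slack} uniformly in $j$. By Lemma \ref{lem:local}, for large $j$ we have $|Z_j'-Z_j^0|\leq\frac12\dist(Z_j^0,E\setminus U)$ everywhere. Hence $Z_j'$ is a subsolution.

Moreover $\|(Z_j'-Z_j^0)(t)\|_1\to0$ uniformly in $t$. Since the spatial frequencies tend to infinity, an integration by parts in $x$ gives \eqref{small} for large $j$. Finally, the first component of $Z_j^0-Z$ on $Q$ is $a_Q\cos\theta_{Q,j}$, and
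$$
\int a_Q|\cos\theta_{Q,j}|\,dx\geq\int a_Q\cos^2\theta_{Q,j}\,dx\longrightarrow\frac12\int a_Q\,dx
$$
uniformly in $t$. This gives \eqref{gain} for large $j$.
\end{proof}

\section{Existence of weak solutions which are not kinetic}\label{sec:examples}

We now apply Proposition \ref{prop:ci} to three sets $U$.

\subsection{A simplex}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $E$ be the span of $\mathcal C$. It contains $\zeta_*:=(1,F(1),A(1))$, and each $e\in V_F$ equals $\eta^F$ for some $\eta\in E$ with $\eta^u=0$. Since \eqref{sector} fails, we can choose such an $\eta$ and a sequence $k_j$ with
$$
1+\psi(k_j)=o(|\eta^F\cdot k_j|).
$$
Then $(\zeta,0)$ is a wave for every $\zeta\in E$ with $\zeta^u=1$: take $\tau_j=-\zeta^F\cdot k_j$.

We have $n:=\dim E\geq2$. Choose a basis of $E$ made of points $P_i=(\xi_i,F(\xi_i),A(\xi_i))$, $1\leq i\leq n$. After exchanging one of them if necessary, both signs occur among the $\xi_i$. Let $K:=\{0,P_1,\dots,P_n\}$ and let $U$ be the open simplex with these vertices. Since the $P_i$ form a basis, (H1) holds, and so does (H3) with $\kappa=0$.

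Near a point of $\overline U\setminus K$, two barycentric coordinates are bounded below. We can thus move by a fixed amount in both directions of the corresponding edge and stay in $U$. Distinct vertices have distinct first components, so this direction is that of a wave. This proves (H2).

As the $\xi_i$ take both signs, there is $\zeta_0\in U$ with $\zeta_0^u=0$. Let $f:=t^2\Omega(x)/2$, with $\Omega$ from Lemma \ref{lem:weight}, and set
$$
Z_0:=\zeta_0\,D_{\zeta_*}f-\zeta_*\,D_{\zeta_0}f=t\,\Omega\,\big(\zeta_0+O(t)\big).
$$
This solves \eqref{linear}. The set $U$ is convex, $0\in\overline U$ and $\Omega$ is bounded. So for small $T$, we have $\dist(Z_0,E\setminus U)\geq ct\,\Omega$ on $(0,T)\times\R^d$. Hence $Z_0$ is a subsolution with $Z_0(0)=0\in K$, and Proposition \ref{prop:ci} applies.
\end{proof}

\subsection{A twisted spindle}

At the order one, we check (H2) with the next criterion. The differentials $d\Phi$ and $d^2\Phi$ are extended to $E_\C$ as complex linear and bilinear forms.

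\begin{lem}[Levi-type criterion]\label{lem:levi}
Let $U=\{\Phi<0\}$ near $P_0\in\partial U$, with $\Phi$ smooth. Assume that $(Y+a_1\eta_1,a_2\eta_2)$ is a wave for all $a_1,a_2\in\C$. Assume that at $P_0$ we have $d\Phi(\eta_1)\neq0$, $d\Phi(\eta_2)\neq0$ and
\begin{equation}\label{levi}
d^2\Phi(\zeta,\bar\zeta)<0,\qquad\text{where}\quad\zeta:=Y-\frac{d\Phi(Y)}{d\Phi(\eta_1)}\,\eta_1.
\end{equation}
Then the property in {\rm(H2)} holds at $P_0$.
\end{lem}

\begin{proof}
For $P$ near $P_0$, evaluate all derivatives at $P$. Define $\zeta_1$ by the formula for $\zeta$, and set
$$
\zeta_2:=-\frac{d^2\Phi(\zeta_1,\zeta_1)}{4\,d\Phi(\eta_2)}\,\eta_2.
$$
These choices cancel the terms in $s$ and $s^2$, and their conjugates, in Taylor's formula. What remains is
$$
\Phi(P+\Delta(s))=\Phi(P)+\tfrac14|s|^2d^2\Phi(\zeta_1,\bar\zeta_1)+O(|s|^3),
$$
uniformly in $P$. By continuity, this is at most $\Phi(P)$ when $|s|$ and $|P-P_0|$ are small.
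\end{proof}

At points of $U$, the property in (H2) holds as soon as one wave exists.

We construct the spindle in $\R^3$, with coordinates $(\xi,y)$ and $y=(y_1,y_2)=r(\cos\phi,\sin\phi)$. With the notation \eqref{def-Gamma}, set
$$
\omega:=\phi-L(\xi),\qquad m(\omega):=2\cos\frac{\omega-\pi}{3},\qquad\Phi:=r\,m(\omega)-R(\xi).
$$
Define $U:=\{0<\xi<1,\ \Phi<0\}$, where the angle $\phi$ is chosen so that $0\leq\omega<2\pi$. Since $m(0)=m(2\pi)=1$, this set is open, and
\begin{equation}\label{round}
\{0<\xi<1,\ |y|<R/3\}\subset U\subset\{0<\xi<1,\ |y|<2R\}.
\end{equation}
Its boundary is smooth outside the ridge $K:=\{(\xi,\Gamma(\xi)):0\leq\xi\leq1\}$.

It is convenient to continue $\Phi$ slightly across the ridge, on the overlapping region
$$
\mathcal R:=\{(\xi,r,\phi):0<\xi<1,\ R/3\leq r\leq2R,\ -\tfrac12\leq\omega\leq2\pi+\tfrac12\}.
$$
There $2/3\leq m\leq2$. Differentials are always taken in the variables $(\xi,y)$. Since $L'=3/R$, for any smooth $f$ which is $2\pi$-periodic in its first argument,
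\begin{equation}\label{scale}
\big|d^j\big(r^nf(\phi,\omega)\big)\big|\leq CR^{n-j}\quad\text{on }\mathcal R,\qquad n=0,1,\quad 0\leq j\leq3.
\end{equation}
In particular $|d^j\Phi|\leq CR^{1-j}$ for $j=1,2,3$. Also $|\nabla_y\Phi|\geq m\geq2/3$.

\begin{lem}[Saddle property]\label{lem:saddle}
At each point of $\mathcal R$ where $\Phi=0$, there is a vector $X=(1,X_1,X_2)$ such that
$$
|X|\leq C,\qquad d\Phi(X)=0,\qquad R\,d^2\Phi(X,X)\leq-\tfrac38.
$$
\end{lem}

\begin{proof}
Keep $\phi$ fixed. Then $\Phi=m\,(r-h(\xi))$, where $h:=R\,G(\phi-L)$ and $G:=1/m$. Take $X:=(1,h'\cos\phi,h'\sin\phi)$. It is bounded because $h'=R'G-3G'$. We have $d\Phi(X)=0$ and $d^2\Phi(X,X)=-h''/G$. With $b:=\tan\frac{\omega-\pi}3$, we have $3G'=bG$ and $9G''=(1+2b^2)G$. Since $|R'|\leq1$ and $R\leq1/4$,
\[
\frac{Rh''}{G}=1+2b^2-R'b-2R\geq1-\frac18-\frac12=\frac38.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
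Identify $(\xi,y)$ with the state $(\xi,My,\xi)$, and let $E$ be the space of these states. Then $K\subset\mathcal C$. Hypothesis (H1) follows from \eqref{round}. Hypothesis (H3) holds because $\xi^2=\xi-|y|$ on $K$.

Let $v$ be as in Lemma \ref{lem:heat}. By \eqref{round}, the distance from $(v,0)$ to the complement of $U$ is at least $c\,v(1-v)$. So $(\xi,y)=(v,0)$ is a subsolution. Its initial value lies in $K$ when $u_0$ is an indicator function.

It remains to check (H2) at $P_0\in\partial U\setminus K$. For a vector $e$ in the plane, let $e^\perp$ be its rotation by a right angle. One of the two given critical vectors, say $e$, satisfies
$$
|\nabla_y\Phi(P_0)\cdot e^\perp|\geq c,
$$
with $c$ independent of $P_0$. Let $k_j$ be a fixed sequence associated to $e$, along which $\psi(k_j)/|k_j|\to\gamma$. Write the vector of Lemma \ref{lem:saddle} as $X=(1,X_y)$, and set
$$
Y:=\Big(1,X_y+\frac{i\gamma}{M}e\Big),\qquad\eta_1=\eta_2:=(0,e^\perp),\qquad\tau_j:=-MX_y\cdot k_j.
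$$
Then
$$
\sigma_Y(\tau_j,k_j)=\psi(k_j)-\gamma\,e\cdot k_j,\qquad\sigma_{\eta_l}(l\tau_j,lk_j)=ilM\,e^\perp\cdot k_j,
$$
and both are $o(|k_j|)$. So $(Y+a_1\eta_1,a_2\eta_2)$ is always a wave, with $\eta=(0,e)$ in Definition \ref{def:wave}.

The vector in \eqref{levi} is $\zeta=X+O(1/M)$, uniformly in $P_0$. By \eqref{scale} and Lemma \ref{lem:saddle},
$$
R\,d^2\Phi(\zeta,\bar\zeta)\leq-\tfrac38+O(1/M).
$$
For large $M$, this is negative at every $P_0$. Lemma \ref{lem:levi} and Proposition \ref{prop:ci} conclude the proof.
\end{proof}

\subsection{A flattened spindle}

With a single critical vector, we place $y_2$ in the flux and $y_1$ in the diffusion, by setting $Z^A=\xi+\delta y_1$. The preceding argument then breaks down where $\partial_{y_1}\Phi=0$. At such points we use oscillations which leave $Z^A$ constant, so that $g$ does not see them. For these to fit in the spindle, we must flatten it.

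\begin{lem}\label{lem:flat}
There is a constant $C_*$ such that for each $\delta>0$ one can find
\begin{itemize}
\item a $C_*$-Lipschitz curve $\tilde\Gamma:\R\to\R^2$ vanishing outside $(0,1)$, whose graph over $[0,1]$ we denote by $\tilde K$,
\item an open set $\tilde U\subset\R^3$ satisfying \eqref{round}, with $\tilde K\subset\partial\tilde U$,
\end{itemize}
and constants $c,C>0$ with the following properties. Near each $P_0\in\partial\tilde U\setminus\tilde K$, we have $\tilde U=\{\tilde\Phi<0\}$ with $\tilde\Phi$ smooth. At $P_0$, we have $\nabla_y\tilde\Phi\neq0$ and $|d\tilde\Phi|+R|d^2\tilde\Phi|\leq C$, and there is $X=(1,X_1,X_2)$ such that
\begin{gather}
|X|\leq C,\qquad d\tilde\Phi(X)=0,\qquad R\,d^2\tilde\Phi(X,X)\leq-\tfrac14,\label{flat1}\\
X_1=-1/\delta\quad\text{or}\quad|\partial_{y_1}\tilde\Phi|\geq c.\label{flat2}
\end{gather}
\end{lem}

We first use the lemma to finish the proof of the main theorem.

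\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Assume that \eqref{superlinear} fails. If \eqref{orderone} fails too, then \eqref{sector} fails for $F(\xi)=\xi^2e$ with some basis vector $e$, and Theorem \ref{thm:super} applies with $A(u)=u$.

Otherwise, take a critical vector $e$ and an associated sequence along which
$$
\frac{\psi(lk_j)}{l|k_j|}\longrightarrow\gamma_l\in(0,\infty),\qquad l=1,2.
$$
Fix $0<\delta<1/C_*$, apply Lemma \ref{lem:flat}, and set
$$
F(\xi):=M\tilde\Gamma_2(\xi)\,e,\qquad A(\xi):=\xi+\delta\,\tilde\Gamma_1(\xi).
$$
Then $|A'-1|\leq C_*\delta$. Identify $(\xi,y_1,y_2)$ with the state $(\xi,My_2e,\xi+\delta y_1)$, so that $\tilde K\subset\mathcal C$. As before, (H1) holds, and $(v,0,0)$ is a subsolution for any $v$ given by Lemma \ref{lem:heat}.

Let $P_0\in\partial\tilde U\setminus\tilde K$, take $X$ as in Lemma \ref{lem:flat}, and set
$$
Y:=\Big(1,-\frac1\delta,X_2\Big),\qquad\eta_l:=\Big(0,1,\frac{i\delta\gamma_l}{M}\Big),\qquad\tau_j:=-MX_2\,e\cdot k_j.
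$$
Then
$$
\sigma_Y(\tau_j,k_j)=0,\qquad\sigma_{\eta_l}(l\tau_j,lk_j)=\delta\big(\psi(lk_j)-l\gamma_l\,e\cdot k_j\big)=o(|k_j|).
$$
So $(Y+a_1\eta_1,a_2\eta_2)$ is always a wave, with $\eta=(0,0,1)$. We have $d\tilde\Phi(\eta_l)\neq0$, because $\gamma_l>0$ and $\nabla_y\tilde\Phi\neq0$. Since $d\tilde\Phi(X)=0$, the vector in \eqref{levi} is
$$
\zeta=Y+\Big(X_1+\frac1\delta\Big)\frac{\partial_{y_1}\tilde\Phi}{\partial_{y_1}\tilde\Phi+i\delta\gamma_1M^{-1}\partial_{y_2}\tilde\Phi}\,\eta_1.
$$
In the first case of \eqref{flat2}, $\zeta=X$. In the second, $\zeta=X+O(1/M)$ uniformly in $P_0$. By \eqref{flat1}, condition \eqref{levi} holds at every $P_0$ once $M$ is large. Lemma \ref{lem:levi} and Proposition \ref{prop:ci} show that \eqref{U} fails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
On $\mathcal R$, set
$$
p:=\partial_{y_1}\Phi=m\cos\phi-m'\sin\phi,\qquad p_1:=\partial_{y_1}p=\frac{8m\sin^2\phi}{9r}.
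$$
Where $|p|$ is small, $|\sin\phi|$ and $|\partial_{y_2}\Phi|$ are bounded below, so $p_1$ is comparable to $1/R$.

Let $\chi_0$ be smooth, even, strictly decreasing on $[0,1]$ and zero beyond $1$, with $\chi_0(0)=1$. Then $\chi(s):=s^2\chi_0(s)/2$ satisfies $\chi''(0)=1$, and $\chi'(s)\neq s$ for $s\neq0$. For small $\eps>0$, define
$$
\tilde\Phi:=\Phi-\frac{\eps^2\chi(p/\eps)}{p_1}=r\,\tilde m(\phi,\omega)-R,
$$
the correction being zero where $|p|\geq\eps$. The function $\tilde m$ is smooth and periodic in $\phi$, and $\tilde m-m=O(\eps)$ in $C^1$.

\medskip
\noindent\textbf{Step 1:} \emph{The new ridge.} We have $m(\omega)-m(\omega+2\pi)=2\sqrt3\sin(\omega/3)$. By the implicit function theorem, the equation $\tilde m(\phi,\omega)=\tilde m(\phi,\omega+2\pi)$ has a unique solution $\omega_*(\phi)$ in $[-\frac12,\frac12]$. It is smooth, periodic and $O(\eps)$ in $C^1$.

Define $\tilde U:=\{0<\xi<1,\ r\tilde m<R\}$, where the angle is now chosen so that $0\leq\omega-\omega_*(\phi)<2\pi$. The function $r\tilde m$ is continuous across the cut, so $\tilde U$ is open. It satisfies \eqref{round} for small $\eps$. Apart from the two tips, its boundary is smooth outside the curve
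$$
\phi-\omega_*(\phi)=L(\xi),\qquad r=R/\tilde m.
$$
This curve has the form $y=\tilde\Gamma(\xi)=R(\xi)\Theta(L(\xi))$, where $\Theta$ is smooth, periodic and bounded in $C^1$ independently of $\eps$. Extend $\tilde\Gamma$ by zero. Since $\tilde\Gamma'=R'\Theta+3\Theta'$, its Lipschitz constant is bounded by an absolute constant $C_*$. Finally $\nabla_y\tilde\Phi\neq0$, because the radial derivative is $\tilde m>0$.

\medskip
\noindent\textbf{Step 2:} \emph{Derivatives of $\tilde\Phi$.} Let $P_0\in\partial\tilde U\setminus\tilde K$ and $s:=p(P_0)/\eps$. If $|s|\geq1$, then $\tilde\Phi$ and $\Phi$ have the same value and derivatives at $P_0$, and $|\partial_{y_1}\tilde\Phi|\geq\eps$. Lemma \ref{lem:saddle} gives the result.

Assume $|s|<1$. By \eqref{scale}, uniformly in $P_0$,
\begin{gather}
d\tilde\Phi=d\Phi+O(\eps),\qquad\partial_{y_1}\tilde\Phi=\eps\,(s-\chi'(s))+O(\eps^2),\label{d1}\\
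d^2\tilde\Phi=\mathcal Q+(1-\chi''(s))\frac{dp\otimes dp}{p_1}+O\Big(\frac\eps R\Big),\qquad\mathcal Q:=d^2\Phi-\frac{dp\otimes dp}{p_1}.\label{d2}
\end{gather}
This gives the required bounds on $d\tilde\Phi$ and $d^2\tilde\Phi$. Note that $\mathcal Q\leq d^2\Phi$ and that $(0,1,0)$ lies in the kernel of $\mathcal Q$.

\medskip
\noindent\textbf{Step 3:} \emph{Choice of $X$.} The point of $\{\Phi=0\}$ with the same $\xi$ and $\phi$ as $P_0$ is at distance $O(\eps^2R)$ from $P_0$. Let $X^0$ be the vector of Lemma \ref{lem:saddle} at that point. At $P_0$, we then have
$$
d\tilde\Phi(X^0)=O(\eps),\qquad R\,\mathcal Q(X^0,X^0)\leq-\tfrac38+O(\eps).
$$
For $a$ in a bounded set, let $X^a:=X^0+(0,a,0)$. By \eqref{d1}, $d\tilde\Phi(X^a)=O(\eps)$. Since $|\partial_{y_2}\tilde\Phi|\geq c$, changing the last component of $X^a$ by $O(\eps)$ gives a vector $X$ with $d\tilde\Phi(X)=0$. By \eqref{d2},
\begin{equation}\label{last}
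R\,d^2\tilde\Phi(X,X)\leq-\frac38+(1-\chi''(s))\frac{R\,dp(X^a)^2}{p_1}+O(\eps).
\end{equation}

First choose $a$ such that $X_1=-1/\delta$. The quotient in \eqref{last} is then bounded by a constant depending only on $\delta$. Since $\chi''(0)=1$, there is $s_0\in(0,1)$, depending only on $\delta$, such that the middle term is at most $1/16$ for $|s|\leq s_0$. We use this choice when $|s|\leq s_0$.

When $s_0<|s|<1$, take instead $a:=-dp(X^0)/p_1$, which is bounded. The middle term vanishes, and \eqref{d1} gives $|\partial_{y_1}\tilde\Phi|\geq c\eps$ for small $\eps$.

In both cases \eqref{flat1} and \eqref{flat2} hold once $\eps$ is fixed small enough, depending only on $\delta$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:test}--\ref{lem:heat}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:test}]
We argue as in \cite[Appendix B]{AAO}. Let $T$ be a Lebesgue point of $t\mapsto u(t)\in L^1$, and let $\phi\in\D(\R^d)$ equal $1$ near the origin. Mollification and a cutoff in time give \eqref{weakT} for $\phi(x/n)\varphi$. By dominated convergence in \eqref{def-g}, $g[\phi(\cdot/n)\varphi]\to g[\varphi]$ pointwise and boundedly. Since $u$, $F(u)$ and $A(u)$ are integrable on $(0,T)\times\R^d$, we can let $n\to\infty$.
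\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
With $a_\pm:=a(x\pm z)$, the quantity to be estimated is the modulus of
$$
\frac12\int\big((a_++a_--2a)\cos(k\cdot z)+i(a_+-a_-)\sin(k\cdot z)\big)\,\mu(dz).
$$
The part $|z|>1$ is at most $C\|a\|_\infty W_B$. The part $|z|\leq1$ vanishes outside $B$. In $B$, bound it by Taylor's formula, the Cauchy--Schwarz inequality and $\sin^2\leq2(1-\cos)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $\Omega_0(x):=\exp(-\sqrt{1+|x|^2})$, $\kappa:=(1+\mu_1(\R^d))^{-1}$ and
$$
\Omega:=\sum_{n\geq0}\kappa^n\mu_1^{*n}*\Omega_0.
$$
This function is integrable. It inherits from $\Omega_0$ the bounds $|\nabla^n\Omega|\leq C_n\Omega$ and $\Omega(x+z)\leq e^{|z|}\Omega(x)$, which control the small jumps in $g[\Omega]$. The large jumps are controlled by $\mu_1*\Omega\leq\Omega/\kappa$. The first two terms of the series dominate a multiple of $W_B$.
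\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fp}]
Let $g_r$ be the operator obtained by restricting $\mu$ to $\{|z|>r\}$. With $g_r$ in place of $g$, Problem \eqref{fp} is a bounded perturbation of a continuity equation, solved by Duhamel's series. The evolution preserves sign and mass, so it contracts $L^1$. Differentiating in $x$ and using Gronwall's lemma, we bound the solutions $p_r$ in each $W^{n,1}$ uniformly in $r$. Since $g_r\to g$ in the operator norm from $W^{2,1}$ to $L^1$, the family $p_r$ is Cauchy in $C([0,T];L^1)$ as $r\to0$. By interpolation it converges in each $C([0,T];W^{n,1})$. The equation then gives the time regularity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
We have $v(t)=\pi_t*u_0$, where $\pi_t$ is the probability measure with characteristic function $e^{-t\psi}$; these measures form a weakly continuous semigroup \cite{Sat99}. By \eqref{orderone}, $e^{-t\psi}$ decays exponentially. So $\pi_t$ has a real analytic density, which is positive almost everywhere, and $v\in C((0,\infty);C_0(\R^d))$. Hence $0<v<1$, and $1-v\geq c$ on $I\times\R^d$.

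Removing $\mu_1$ from $\mu$ changes $\psi$ by a bounded function. The same reasoning thus applies to the corresponding solution $v^0$, and $v^0\geq c\,\mathbf 1_B$ on $I\times\R^d$. Finally,
\[
v(t)=e^{-t\mu_1(\R^d)}\sum_{n\geq0}\frac{t^n}{n!}\,\mu_1^{*n}*v^0(t)\geq c\,W_B\qquad\text{for }t\in I.\qedhere
\]
\end{proof}

\end{document}
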